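\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\dimh}{\dim_{\mathrm H}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The graphs of the von Koch functions]{The Hausdorff dimension of the graphs\\ of the von Koch functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

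\begin{document}

\begin{abstract}
Buczolich, Demichel and Seuret asked for the Hausdorff dimension of the graphs of a one-parameter family of functions which contains von Koch's nowhere differentiable function of 1904. We compute the box dimension for every parameter giving a continuous function. We prove that the Hausdorff dimension has the same value outside a set of algebraic parameters with only finitely many elements of each degree. For von Koch's own function both dimensions equal $1.1547\ldots$ The exceptional set is not empty: it contains $\frac5{24}$, $\frac13$ and $\frac12$. The first two values come from a general theorem on self-similar measures of Pisot type whose contraction ratios generate a group of rank $d+1$: if such a measure has dimension one, then its $L^q$-spectrum is that of Lebesgue measure for $1\le q\le 1+2/d$. The proof is modelled on the theory of directed polymers.
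\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Once a continuous function is known to be nowhere differentiable, one wants to know how large its graph is. For the classical examples, the box dimension follows from estimates on oscillations, while the Hausdorff dimension lies much deeper. For the Weierstrass series, the two were shown to agree only in \cite{BBR,Shen}. For Okamoto's functions, B\'ar\'any and Prokaj \cite{BP} obtained the equality outside a set of parameters of dimension zero. The equality can also fail for arithmetic reasons, as Przytycki and Urba\'nski \cite{PU} found for Rademacher series associated with Pisot numbers.

The function that von Koch \cite{Koch} constructed together with his snowflake curve received little attention until the work of Buczolich, Demichel and Seuret \cite{BDS}. They placed it in a one-parameter family, determined the multifractal spectrum in a large range of parameters, and left the Hausdorff dimension of the graph as their open question (5). This question is the subject of the present paper.

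\medskip
\noindent{\bf The generalized von Koch function $F^\la$.}
Fix $\la>0$ and let $F^\la_0=0$ on $[0,1]$. The graph of $F_n^\la$ is a polygonal line made of $4^n$ segments. To obtain $F^\la_{n+1}$, keep the two outer thirds of each segment, and replace its middle third by two segments which meet at height $\la L$ vertically above its midpoint, where $L$ is the length of the whole segment. The sequence $(F_n^\la)$ converges uniformly exactly when $\la<\frac56$ \cite[Theorem 1.1]{BDS}. We denote the limit by $F^\la$ and its graph by $G^\la$. Von Koch's function corresponds to $\la=\frac{\sqrt3}6$.

\medskip
\noindent{\bf Main results.}
Set $\gamma_\la=1$ when $\la\le\frac16$. When $\la>\frac16$, let $\gamma_\la>1$ be the solution of
\begin{equation}\label{eq:gamma}
2\cdot3^{-\gamma_\la}+12\la\cdot 6^{-\gamma_\la}=1 .
\end{equation}

\begin{theorem}\label{thm:main}
For every $\la\in(0,\frac56)$, the box dimension of $G^\la$ exists and equals $\gamma_\la$. The exceptional set
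\[
\cX=\big\{\la\in(0,\tfrac56):\dimh G^\la<\gamma_\la\big\}
\]
is contained in $(\frac16,\frac56)$ and has the following properties.
\begin{itemize}
\item[$(i)$] Put $\theta=6\la$. If some extension $|\cdot|$ of the $3$-adic absolute value to $\Q(\la)$ satisfies $\frac13<|\theta^3-\theta|<27$, then $\la\notin\cX$.
\item[$(ii)$] The elements of $\cX$ are algebraic numbers, and only finitely many of them have any given degree.
\item[$(iii)$] The parameters $\frac5{24}$, $\frac13$ and $\frac12$ belong to $\cX$.
\end{itemize}
\end{theorem}

For $\theta=\sqrt3$ one has $|\theta^3-\theta|=|2\sqrt3|=3^{-1/2}$, so that $(i)$ covers the historical case.

\begin{corollary}
The graph of von Koch's function has Hausdorff and box dimension equal to the solution $s=1.1547\ldots$ of $2\cdot 3^{-s}+2\sqrt3\cdot6^{-s}=1$.
\end{corollary}

The construction of $F^\la$ is not linear, because it involves the lengths of the segments. We first reduce the problem to a linear one. For $\la\in(\frac16,\frac56)$ write $a=\la+\frac16$ and $b=\la-\frac16$, and consider the overlapping maps
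\begin{equation}\label{eq:ifs}
f_0(y)=\frac y3,\qquad f_1(y)=ay+\frac13,\qquad f_2(y)=by+\frac23,\qquad f_3(y)=\frac y3+\frac23 .
\end{equation}
Let $\nu_\la=\sum_ip_i\,\nu_\la\circ f_i^{-1}$ be the self-similar probability measure with weights
\begin{equation}\label{eq:weights}
p_0=p_3=3^{-\gamma_\la},\qquad p_1=a\,6^{1-\gamma_\la},\qquad p_2=b\,6^{1-\gamma_\la}.
\end{equation}
These are the weights of the measure $\mu_\la$ of \cite{BDS}, but $\nu_\la$ lives on the vertical axis.

\begin{theorem}\label{thm:criterion}
Let $\la\in(\frac16,\frac56)$. Then $\dimh G^\la=\gamma_\la$ if and only if $\dim\nu_\la=1$.
\end{theorem}

To prove that $\dim\nu_\la<1$ for $\la=\frac13$ and $\la=\frac5{24}$, we establish a general result on self-similar measures. With $\cD_k$ the family of dyadic intervals of length $2^{-k}$, the $L^q$-spectrum of a compactly supported probability measure $\nu$ on $\R$ is
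\[
\tau_\nu(q)=\liminf_{k\to\infty}\,-\frac1k\log_2\sum_{Q\in\cD_k}\nu(Q)^q .
\]
One always has $\tau_\nu(q)\le q-1$ for $q\geq1$, with equality for Lebesgue measure on an interval.

\begin{definition}\label{def:pisot}
Let $K\subset\R$ be a number field. Let $\nu$ be the self-similar measure of finitely many maps $f_i(y)=r_iy+t_i$, where $r_i,t_i\in K$ and $0<|r_i|<1$, with weights $p_i>0$. We say that $\nu$ is of \emph{Pisot type} if every place $v$ of $K$, other than the one given by the inclusion $K\subset\R$, satisfies one of the following conditions:
\begin{itemize}
\item[$\bullet$] $\sum_ip_i\log|r_i|_v>0$;
\item[$\bullet$] $v$ is non-archimedean and $|r_i|_v=1$ for all $i$.
\end{itemize}
The \emph{rank} of $\nu$ is the rank of the multiplicative group generated by the numbers $|r_i|$.
\end{definition}

Bernoulli convolutions with Pisot parameter are of Pisot type and of rank one. Systems with rational translations whose ratios are reciprocals of integers provide examples of every rank.

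\begin{theorem}\label{thm:pisot}
Let $\nu$ be a self-similar measure of Pisot type and of rank $d+1$. If $\dim\nu=1$, then $\tau_\nu(q)=q-1$ for every $q\ge1$ such that $d(q-1)\le2$.
\end{theorem}

In rank two, a defect in the $L^3$-spectrum therefore forces a defect in the Hausdorff dimension, which is a priori a much stronger property. The former can be certified by a short computation with words.

\medskip
\noindent{\bf Comments on Theorems \ref{thm:main} and \ref{thm:pisot}.}
\begin{itemize}
\item[$(a)$] By Theorem \ref{thm:main}, the map $\la\mapsto\dimh G^\la$ is discontinuous at $\frac5{24}$, $\frac13$ and $\frac12$. The theorem does not give the complete list of exceptions, nor the value of $\dimh G^\la$ at an exceptional parameter.
\item[$(b)$] We use the formula for the dimension of a self-similar measure in terms of its random walk entropy, recalled in Theorem \ref{thm:KK}. For algebraic $\la$, and in particular for von Koch's function, it goes back to Hochman \cite{Ho}. For transcendental $\la$ we need its recent proof in full generality \cite{KK,OAI}. The formula does not by itself locate the exceptions: exact overlaps do occur in \eqref{eq:ifs}, and one must decide whether they destroy more entropy than the system has to spare.
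\item[$(c)$] That parameters of large height have large entropy is a principle familiar from the work of Breuillard and Varj\'u on Bernoulli convolutions \cite{BV,Va}. In item $(ii)$ there is an additional difficulty, since the spare entropy tends to zero as $\la\searrow\frac16$. There the proof comes down to the inequality $\log\frac{27}4<2$.
\item[$(d)$] In rank one, the study of Pisot parameters starts with Erd\H os \cite{Er} and Garsia \cite{Ga}. Statements close to Theorem \ref{thm:pisot} then belong to the theory of weak separation and of finite matrix products, see \cite{LNR,FLS}. In higher rank, weak separation need not hold, and the Fourier transform of a non-atomic $\nu$ tends to zero \cite{LS}, so that Erd\H os' argument is unavailable too.
\item[$(e)$] The exponent $1+2/d$ is the one below which the partition function of a directed polymer in dimension $d$ has bounded moments throughout the weak disorder phase \cite{Ju,JL}. Our proof borrows two ideas from that theory: coarse graining at the diffusive scale, as in Lacoin \cite{La} (see also \cite{CV}), and the search for a rare favourable region along the path, as in Junk and Lacoin \cite{JL}. No result on polymers is used. The independence of the environment is replaced by the product formula.
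\end{itemize}

\medskip
\noindent{\bf Open questions.}
\begin{itemize}
\item[$(1)$] Is $\cX$ infinite? Natural candidates, accumulating at $\frac16$, are given by the equations $b=3^{-E}a^D$ with $E\in\{2D-1,2D\}$. The case $D=1$ yields $\frac13$ and $\frac5{24}$.
\item[$(2)$] Does $\cX$ contain rational numbers other than $\frac5{24}$, $\frac13$ and $\frac12$?
\item[$(3)$] Is a measure of Pisot type and of dimension one always absolutely continuous?
\end{itemize}

\medskip
\noindent{\bf Outline of the paper.}
In Section \ref{sec:model} we compare $F^\la$ with a self-affine function and compute the box dimension. Theorem \ref{thm:criterion} is proved in Section \ref{sec:criterion}, and items $(i)$ and $(ii)$ of Theorem \ref{thm:main} in Section \ref{sec:arith}. Section \ref{sec:pisot} contains the proof of Theorem \ref{thm:pisot} and can be read independently. The three exceptional parameters are treated in Section \ref{sec:three}.

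\section{The self-affine model and the box dimension of $G^\la$}\label{sec:model}

We fix $\la\in(0,\frac56)$ and drop it from the notation. Unless otherwise stated, $C$ and $c$ are positive constants which depend only on $\la$. Set
\[
(\ell_0,\ell_1,\ell_2,\ell_3)=(\tfrac13,\tfrac16,\tfrac16,\tfrac13),\qquad
(r_0,r_1,r_2,r_3)=(\tfrac13,\la+\tfrac16,|\la-\tfrac16|,\tfrac13),\qquad p_i=r_i\ell_i^{\gamma-1},
\]
and $\rho=\max_ir_i<1$. Then $(p_i)$ is a probability vector, which agrees with \eqref{eq:weights} when $\la>\frac16$. For a word $u$ on the alphabet $\{0,1,2,3\}$, we write $|u|$ for its length and $\ell_u$, $r_u$, $p_u$ for the products along $u$. The prefix of length $n$ of a word or sequence $\om$ is $\om|n$.

\subsection{The segments of the construction}
As in \cite{BDS}, let
\[
S_0(x)=\tfrac x3,\qquad S_1(x)=\tfrac x6+\tfrac13,\qquad S_2(x)=-\tfrac x6+\tfrac23,\qquad S_3(x)=\tfrac x3+\tfrac23.
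\]
To each word $u$ of length $n$ we attach an interval $I_u$ of length $\ell_u$ which carries a segment of the graph of $F_n$, and an affine bijection $S_u:[0,1]\to I_u$ oriented so that
\[
y_u:=F_n(S_u(1))-F_n(S_u(0))\ge0 .
\]
The length of the segment is $L_u=(\ell_u^2+y_u^2)^{1/2}$. We start with the identity for the empty word. The values of $F_{n+1}\circ S_u-F_n(S_u(0))$ at $0,\frac13,\frac12,\frac23,1$ are
\begin{equation}\label{eq:values}
0,\qquad \tfrac13y_u,\qquad \tfrac12y_u+\la L_u,\qquad \tfrac23y_u,\qquad y_u .
\end{equation}
So we may take $S_{ui}=S_u\circ S_i$, except that the orientation of $S_{u2}$ is reversed if $\la L_u<\frac16y_u$. This never happens when $\la\ge\frac16$. In all cases
\[
y_{u0}=y_{u3}=\tfrac13y_u,\qquad y_{u1}=\la L_u+\tfrac16y_u,\qquad y_{u2}=|\la L_u-\tfrac16y_u| .
\]
Note that $F=F_n$ at the endpoints of $I_u$.

\begin{lemma}\label{lem:basic}
Let $u$ and $w$ be words.
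\begin{itemize}
\item[$(i)$] The oscillation of $F$ on $I_u$ lies between $y_u$ and $CL_u$.
\item[$(ii)$] One has $L_u\le 6\sum_{u=u'u''}\ell_{u'}r_{u''}$, the sum being over all factorizations of $u$.
\item[$(iii)$] If $\la>\frac16$ and $|w|=k$, then $0\le y_{uw}-r_wy_u\le k\rho^{k-1}\ell_u$.
\end{itemize}
\end{lemma}

\begin{proof}
The triangle inequality gives $L_{ui}\le\rho L_u$, and $0\le F_{n+1}-F_n\le\la L_u$ on $I_u$ when $|u|=n$. Summing a geometric series yields $(i)$.

Since $y_u\le L_u\le y_u+\ell_u$, we have
\[
y_{ui}-r_iy_u\le\la\ell_u\le5\ell_{ui},
\]
and the left side is non-negative when $\la>\frac16$. Iterating from the empty word and adding $\ell_u$ gives $(ii)$. Iterating from $u$, and using $\ell_i\le\rho$, gives $(iii)$.
\end{proof}

\subsection{The box dimension}

\begin{proposition}\label{prop:box}
The box dimension of $G$ equals $\gamma$. If $\la\le\frac16$, then $\dimh G=1$.
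\end{proposition}

\begin{proof}
For small $\delta>0$, let $\mathcal U_\delta$ be the set of words $u$ such that $\ell_u\le\delta$ and no shorter prefix has this property. The corresponding intervals tile $[0,1]$ and have lengths in $(\delta/6,\delta]$. By Lemma \ref{lem:basic}$(i)$, the number $N_\delta$ of squares of the $\delta$-grid that meet $G$ satisfies
\[
c\,\delta^{-1}\sum_{u\in\mathcal U_\delta}y_u\le N_\delta\le C\delta^{-1}\sum_{u\in\mathcal U_\delta}L_u .
\]
Lemma \ref{lem:basic}$(ii)$ can be rewritten as
\begin{equation}\label{eq:Lp}
L_u\ell_u^{\gamma-1}\le6\sum_{u=u'u''}\ell_{u'}^\gamma\,p_{u''} .
\end{equation}
For fixed $u'$, the words $u''$ with $u'u''\in\mathcal U_\delta$ define disjoint cylinders, so their weights $p_{u''}$ add up to at most one. Moreover $\sum_{|u'|=k}\ell_{u'}^\gamma\le1$, and $|u'|\le C\log(1/\delta)$. Hence $N_\delta\le C\delta^{-\gamma}\log(1/\delta)$.

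If $\la\le\frac16$ we are done, since $G$ projects onto $[0,1]$. Otherwise Lemma \ref{lem:basic}$(iii)$ gives $y_{1w}\ge\la r_w\ge c\,\delta^{1-\gamma}p_w$ for $1w\in\mathcal U_\delta$. These weights $p_w$ add up to one, so $N_\delta\ge c\,\delta^{-\gamma}$.
\end{proof}

\subsection{Comparison with a self-affine function}
From now on $\la>\frac16$. Write the maps \eqref{eq:ifs} as $f_i(y)=r_iy+t_i$, and put $f_u=f_{u_1}\circ\cdots\circ f_{u_n}$. For an infinite sequence $\om$, define
\[
\pi(\om)=\lim_{n\to\infty} S_{\om|n}(0),\qquad
\phi(\om)=\lim_{n\to\infty} f_{\om|n}(0)=\sum_{k\ge0}t_{\om_{k+1}}r_{\om|k}.
\]
The next lemma says that, with an error no larger than a multiple of its width, the part of $G$ above $I_u$ is an affine copy of a fixed self-affine graph.

\begin{lemma}\label{lem:model}
For every word $u$ and every sequence $\om$,
\[
\big|F(\pi(u\om))-F(S_u(0))-y_u\phi(\om)\big|\le C\ell_u .
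\]
\end{lemma}

\begin{proof}
By \eqref{eq:values}, $F(S_{wi}(0))-F(S_w(0))=t_iy_w$ for every word $w$ and digit $i$. Since $F$ is continuous,
\[
F(\pi(u\om))-F(S_u(0))=\sum_{k\ge0}t_{\om_{k+1}}\,y_{u(\om|k)} .
\]
It remains to apply Lemma \ref{lem:basic}$(iii)$ to each term.
\end{proof}

\section{The Hausdorff dimension of $G^\la$ and the measure $\nu_\la$}\label{sec:criterion}

\subsection{Entropy and Lyapunov exponents}
Let $\PP$ be the law of a sequence $\om$ of independent digits with distribution $p$, and let $\sigma$ be the shift. Then $\nu$ is the law of $\phi(\om)$. Put $X_n=f_{\om|n}$. With $H$ the Shannon entropy, define
\[
h=\lim_{n\to\infty}\frac{H(X_n)}n,\qquad \chi=-\sum_ip_i\log|r_i| .
\]
These notations make sense for any self-similar measure on $\R$. Such a measure is exact dimensional \cite{FH}, that is, its local dimension exists and equals a constant $\dim\nu$ almost everywhere.

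\begin{theorem}[Kittle and Kogler \cite{KK}; OpenAI \cite{OAI}]\label{thm:KK}
Every self-similar measure on $\R$ defined by finitely many contracting similarities satisfies $\dim\nu=\min(1,h/\chi)$.
\end{theorem}

For our system, let $\chi'=-\sum_ip_i\log\ell_i$ be the horizontal exponent. The definition of $p$ gives
\begin{equation}\label{eq:Hp}
H(p)=\chi+(\gamma-1)\chi' .
\end{equation}
Since $\sum_i\ell_i=1$, we have $H(p)\le\chi'$, and hence $\chi<\chi'$.

We now prove the two implications of Theorem \ref{thm:criterion}. The lower bound follows the usual pattern for diagonal self-affine measures (compare \cite{FH}). We write $\Pi(\om)=(\pi(\om),F(\pi(\om)))$, so that $\Pi$ maps the set of sequences onto $G$.

\subsection{The case $\dim\nu=1$}
Fix $\eps\in(0,1)$. For $M$ large, the set $\Omega_M$ of sequences such that
\[
\tfrac1M\le\pi(\om)\le1-\tfrac1M\qquad\text{and}\qquad\nu(B(\phi(\om),\delta))\le M\delta^{1-\eps}\ \text{ for all }\delta>0
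\]
has positive probability. By the ergodic theorem, for almost every $\om$ the successive times $n_k$ at which $\sigma^{n_k}\om\in\Omega_M$ satisfy $n_{k+1}/n_k\to1$. Almost every $\om$ also contains the digit $1$. By Lemma \ref{lem:basic}$(iii)$, we then have $y_{\om|n}\ge c(\om)r_{\om|n}$ for all large $n$.

Fix such an $\om$, take $k$ large, and set $u=\om|n_k$ and $\delta_k=\ell_u/(2M)$. If $\Pi(\om')\in B(\Pi(\om),\delta_k)$, then $\pi(\om')$ is interior to $I_u$, so $\om'=u\om''$ for some sequence $\om''$. Lemma \ref{lem:model} gives $y_u|\phi(\om'')-\phi(\sigma^{n_k}\om)|\le C\ell_u$. Therefore
\[
\PP\circ\Pi^{-1}\big(B(\Pi(\om),\delta_k)\big)\le p_uM\Big(\frac{C\ell_u}{y_u}\Big)^{1-\eps}
\le C(\om,M)\,r_u^{\eps}\,\ell_u^{\gamma-\eps}\le C'(\om,M)\,\delta_k^{\gamma-\eps}.
\]
As $\log\delta_{k+1}/\log\delta_k\to1$, the lower local dimension of $\PP\circ\Pi^{-1}$ is at least $\gamma-\eps$ almost everywhere. Thus $\dimh G\ge\gamma$, and equality holds by Proposition \ref{prop:box}.

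\subsection{The case $\dim\nu<1$}
By Theorem \ref{thm:KK} we can fix $N$ such that $H_N:=H(X_N)<N\chi$. Constants may now depend on $N$. We call a word $w$ of length $N$ a block, and put $\hat p_w=\PP(X_N=f_w)$. For a word $u$ made of $n$ blocks, $\hat p_u$ is the product of these quantities over its blocks, so that $\PP(X_{nN}=f_u)\ge\hat p_u$.

Fix a small $\eps>0$. A word $u$ of $n$ blocks is called \emph{typical} if
\[
|\log\ell_u+nN\chi'|\le\eps n,\qquad|\log r_u+nN\chi|\le\eps n,\qquad|\log\hat p_u+nH_N|\le\eps n .
\]

\smallskip
\noindent{\it Sequences with infinitely many atypical prefixes.}
By \eqref{eq:Lp},
\[
\sum_{\substack{|u|=nN\\u\text{ atypical}}}L_u\ell_u^{\gamma-1}\le6\sum_{k=0}^{nN}\ \sum_{|u'|=k}\ell_{u'}^\gamma\ \PP\big((u'\om)|nN\text{ is atypical}\big).
\]
Choose $\eps'>0$ so small that, for large $n$, changing the first $\eps'n$ digits alters each of the three logarithms by at most $\eps n/2$. For $k\le\eps'n$, the probability above is then exponentially small in $n$, uniformly in $u'$, by Hoeffding's inequality. The terms with $k>\eps'n$ have an exponentially small sum, because $\sum_i\ell_i^\gamma<1$. Hence the left side is at most $C_\eps e^{-c_\eps n}$.

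The graph above $I_u$ is covered by $CL_u/\ell_u$ squares of side $\ell_u\ge6^{-nN}$. For $\eta=c_\eps/(2N\log6)$, the sum of the $(\gamma-\eta)$-th powers of these sides, over all atypical words of all lengths, converges. So the image under $\Pi$ of the sequences with infinitely many atypical prefixes has dimension at most $\gamma-\eta$.

\smallskip
\noindent{\it The other sequences.}
Let $\Omega(n_0)$ be the set of sequences whose prefixes of $n$ blocks are typical for all $n\ge n_0$. For $n$ large, put $m=\lceil n\chi'/\chi\rceil$. Write the first $m$ blocks of $\om\in\Omega(n_0)$ as $uw$, where $u$ has $n$ blocks. Then
\[
p_u\ge e^{-nNH(p)-O(\eps n)},\qquad\PP(X_{(m-n)N}=f_w)\ge\hat p_w\ge e^{-(m-n)H_N-O(\eps n)} .
\]
The number of possible pairs $(u,f_w)$ is therefore at most $\exp(nNH(p)+(m-n)H_N+O(\eps n))$.

Since $\chi<\chi'$ and $\eps$ is small, $\ell_{\om|k}/r_{\om|k}$ decays exponentially in $k$, uniformly on $\Omega(n_0)$. By Lemma \ref{lem:basic}$(ii)$, $y_u\le C(n_0)r_u$. By Lemma \ref{lem:model}, the points $\Pi(\om)$ with a given pair $(u,f_w)$ form a set of diameter at most
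\[
C(\ell_u+y_ur_w)\le C(n_0)\,e^{-nN\chi'+O(\eps n)} .
\]
Letting $n\to\infty$, we obtain
\[
\dimh\Pi(\Omega(n_0))\le\frac1{\chi'}\Big(H(p)+(\chi'-\chi)\frac{H_N}{N\chi}\Big)+O(\eps).
\]
By \eqref{eq:Hp}, the main term would equal $\gamma$ if $H_N$ were equal to $N\chi$. It is thus smaller than $\gamma$, and for $\eps$ small the whole bound is smaller than $\gamma$. The bound does not depend on $n_0$, so $\dimh G<\gamma$. This completes the proof of Theorem \ref{thm:criterion}. \qed

\medskip
Combining Theorems \ref{thm:criterion} and \ref{thm:KK} with \eqref{eq:Hp}, we get
\begin{equation}\label{eq:test}
\la\in\cX\iff h<\chi\iff H(p)-h>(\gamma-1)\chi' .
\end{equation}

\section{The arithmetic of the exceptional set}\label{sec:arith}

\subsection{Proof of Theorem \ref{thm:main} $(i)$}
We may assume that $\la>\frac16$. By \eqref{eq:test} it suffices to show that distinct words of the same length define distinct maps, for then $h=H(p)$. Put $A=3a=\frac{\theta+1}2$ and $B=3b=\frac{\theta-1}2$. The inverses $g_i=f_i^{-1}$ are
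\[
g_0(y)=3y,\qquad g_1(y)=\frac{3y-1}A,\qquad g_2(y)=\frac{3y-2}B,\qquad g_3(y)=3y-2 .
\]
Since $\theta^3-\theta=4\theta AB$, the hypothesis implies that $|\theta|$, $|A|$ and $|B|$ all lie in $(\frac13,3)$. Let
\[
\mathcal B=\{y\in\Q(\la):|y|\le\max(1,|A|^{-1},|B|^{-1})\},
\]
and write $y\equiv y'$ when $|y-y'|<1$. For $y\in\mathcal B$ we have $|3y|<1$, whence
\[
g_0(y)\equiv0,\qquad g_3(y)\equiv1,\qquad|g_1(y)|=|A|^{-1},\qquad|g_2(y)|=|B|^{-1}.
\]
In particular $g_i(\mathcal B)\subset\mathcal B$. We claim that these four images are pairwise disjoint. As $A-B=1$, there are four cases.

\smallskip
\noindent{\it Case 1: $|A|<1$.} Then $B\equiv-1$, so $g_2(y)\equiv2$, while $|g_1(y)|>1$.

\smallskip
\noindent{\it Case 2: $|B|<1$.} Then $A\equiv1$, so $g_1(y)\equiv2$, while $|g_2(y)|>1$.

\smallskip
\noindent{\it Case 3: $|A|=|B|>1$.} Now $|g_0(y)|\le\frac13<|A|^{-1}<1=|g_3(y)|$. Moreover $Ag_1(y)\equiv2$ and $Ag_2(y)\equiv1$.

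\smallskip
\noindent{\it Case 4: $|A|=|B|=1$.} The images lie in the closed balls of radius $\frac13$ centred at $0$, $-1/A$, $-2/B$ and $-2$. The last three centres have absolute value one. Up to sign, their differences are
\[
\frac\theta A,\qquad\frac{\theta-3}B,\qquad\frac{\theta+3}{2AB},
\]
and all have absolute value $|\theta|>\frac13$.

\smallskip
The claim follows. Thus $f_u^{-1}(0)=g_{u_n}\circ\cdots\circ g_{u_1}(0)$ determines $u_n$, and by induction $f_u$ determines $u$ among the words of length $n$. \qed

\subsection{Proof of Theorem \ref{thm:main} $(ii)$}
If $\la$ is transcendental, we apply $(i)$ to the Gauss norm, which assigns to a polynomial in $\theta$ the largest $3$-adic absolute value of its coefficients. It gives $|\theta^3-\theta|=1$, so $\la\notin\cX$.

For algebraic parameters we use a classical inequality of Kaimanovich and Vershik \cite{KV}.

\begin{lemma}\label{lem:KV}
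If a random variable $Y$ is a function of $(X_k)_{k\ge n}$ for every $n$, then $H(p)-h\le H(\om_1\mid Y)$.
\end{lemma}

\begin{proof}
The pairs $(\om_1,X_n)$ and $(\om_1,f_{\om_2\cdots\om_n})$ determine each other. Together with the Markov property, this gives
\[
H(p)+H(X_{n-1})-H(X_n)=H(\om_1\mid X_n)=H(\om_1\mid X_n,X_{n+1},\ldots)\le H(\om_1\mid Y).
\]
Now average over $n$.
\end{proof}

Suppose that $\cX$ contains a sequence of distinct numbers of degree at most $D$, converging to some $\la_*\in[\frac16,\frac56]$. Until the end of the section, all limits are taken along this sequence, we pass freely to subsequences, and constants do not depend on $\la$.

\smallskip
\noindent{\it Step 1: A place at which $a$ is small.}
Normalize the absolute values $|\cdot|_v$ of $\Q(\la)$ so that they extend the standard absolute values of $\Q$. If $|1/a|_v>1$ at a place above a prime $P$, then $|1/a|_v\ge P^{1/D}$. A bound on $\max_v|1/a|_v$ therefore bounds the Weil height of $a$. By Northcott's theorem (there are finitely many algebraic numbers of bounded height and degree \cite[Theorem 1.6.8]{BG}), we can choose for each $\la$ a place $v$ so that
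\[
|a|_v\to0 .
\]
For a fixed non-zero rational number $z$, the value $|z|_v$ is bounded above and below independently of $v$. In particular, as $b=a-\frac13$, we have $\frac13-o(1)\le|b|_v\le3+o(1)$.

\smallskip
\noindent{\it Step 2: The first digit can be read at the place $v$.}
Since $p_0=p_3\le\frac13$ and $p_1\ge p_2$, we have $p_1\ge\frac16$. Thus, eventually,
\[
\sum_ip_i|r_i|_v^{1/8}\le\tfrac56\,3^{1/8}+o(1)<0.96 .
\]
It follows that $X_n(0)$ converges almost surely in the completion at $v$, to a limit $\phi_v(\om)$ with $\EE|\phi_v|_v^{1/8}\le C$.

Write $\om=w1\om'$, where $w$ does not contain the digit $1$. Then $\phi_v(\om)=f_w(\frac13+a\phi_v(\om'))$, the sequence $\om'$ has law $\PP$, and $\PP(|w|\ge k)\le(\frac56)^k$. Setting $a=0$ in $f_0$, $f_2$ and $f_3$ gives the maps
\[
\bar f_0(y)=\tfrac13y,\qquad\bar f_2(y)=\tfrac13(2-y),\qquad\bar f_3(y)=\tfrac13(y+2).
\]
Let $z(\om)=\bar f_w(\frac13)$. For fixed $w$, the difference $\phi_v(\om)-z(\om)$ is $a$ times a fixed rational polynomial in $a$ and $\phi_v(\om')$. Hence
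\begin{equation}\label{eq:zconv}
|\phi_v(\om)-z(\om)|_v\to0\quad\text{in probability.}
\end{equation}
With probability as close to one as we wish, $z(\om)$ belongs to a finite subset of $\Q\cap(0,1)$ independent of $\la$. Moreover $z(\om)$ lies in $(0,\frac13)$, $\{\frac13\}$, $(\frac13,\frac23)$ or $(\frac23,1)$ according as $\om_1$ is $0$, $1$, $2$ or $3$. So $\om_1$ can be recovered from $\phi_v(\om)$ with an error probability tending to zero. By Fano's inequality and Lemma \ref{lem:KV}, $H(p)-h\to0$. This contradicts \eqref{eq:test} unless $\la_*=\frac16$.

\smallskip
\noindent{\it Step 3: The real overlap when $\la_*=\frac16$.}
Now $b\to0$ and $\gamma\to1$. Expanding the identity $\sum_ip_i\ell_i^{1-\gamma}=\sum_ir_i=1+2b$, we find
\begin{equation}\label{eq:spare}
(\gamma-1)\chi'=2b+o(b).
\end{equation}
The images of $[0,1]$ under $f_0,\ldots,f_3$ are $[0,\frac13]$, $[\frac13,\frac23+b]$, $[\frac23,\frac23+b]$ and $[\frac23,1]$, and $\nu$ has no atoms. Hence $\phi(\om)$ almost surely determines $\om_1$, except on the events
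\[
\Omega_i=\{\om_1=i\text{ and }\phi(\om)\in[\tfrac23,\tfrac23+b]\},\qquad i=1,2,3 .
\]
Define $k$ by $3^{-k-2}<3b\le3^{-k-1}$. A sequence with $\phi\le\frac19$ starts with $0$, and a sequence with $\phi\ge\frac89$ starts with $3$. Writing $0^k$ and $3^k$ for repeated digits, we deduce that
\[
\Omega_1\subset\{13^k\zeta:\ 1-\phi(\zeta)\le3^{k+1}b\},\qquad\Omega_3\subset\{30^k\zeta:\ \phi(\zeta)\le3^{k+1}b\}.
\]
As $b\to0$, the measure $\nu$ converges weakly to Lebesgue measure on $[0,1]$, so its distribution function converges uniformly. Since $p_i\le r_i$, we obtain
\begin{equation}\label{eq:masses}
\PP(\Omega_i)\le b+o(b),\qquad i=1,2,3 .
\end{equation}
Also, each of the cylinders $[13^k]$, $[2]$ and $[30^k]$ has probability $O(b)$.

\smallskip
\noindent{\it Step 4: Two of the three branches are separated at $v$.}
Let $Y=\phi_v(\om)$ and $Z=\phi_v(\zeta)$, where $\zeta$ is the sequence that follows the word defining the cylinder. Then
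\[
Y-(\tfrac23+b)=
\begin{cases}
a3^{-k}(Z-1)&\text{on }[13^k],\\
b(Z-1)&\text{on }[2],
\end{cases}
\qquad\qquad Y=\tfrac23+3^{-k-1}Z\quad\text{on }[30^k].
\]
Conditionally on each cylinder, $\zeta$ has law $\PP$. By \eqref{eq:zconv}, $\log|Z|_v$ and $\log|Z-1|_v$ remain bounded in probability.

If $|a3^{-k}|_v$ tends to $0$ or to $\infty$, a threshold on $|Y-\frac23-b|_v$ distinguishes $[13^k]$ from $[2]$, with conditional error probabilities $o(1)$. Otherwise $|3^{-k}|_v\to\infty$ along a subsequence, and a threshold on $|Y|_v$ distinguishes $[30^k]$ from $[2]$ in the same sense. In both cases there are a labelling $\{i,j,l\}=\{1,2,3\}$ and an event $E$ determined by $Y$ such that
\begin{equation}\label{eq:sep}
\PP(\Omega_i\setminus E)=o(b),\qquad\PP(\Omega_j\cap E)=o(b).
\end{equation}

The function $\Psi(m_1,m_2,m_3)=\sum_nm_n\log\frac{m_1+m_2+m_3}{m_n}$ on $[0,\infty)^3$ is continuous, symmetric, concave, homogeneous of degree one, and non-decreasing in each variable. Put $s=\PP(E\mid\Omega_l)$. Conditioning only on $E$ and on the position of $\phi(\om)$ relative to $\frac13$, $\frac23$ and $\frac23+b$, we get from Lemma \ref{lem:KV}, \eqref{eq:masses} and \eqref{eq:sep} that
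\begin{align*}
H(p)-h\le H(\om_1\mid\phi,\phi_v)&\le b\,\big(\Psi(1,0,s)+\Psi(0,1,1-s)+o(1)\big)\\
&\le2b\,\Psi(1,0,\tfrac12)+o(b)=b\log\tfrac{27}4+o(b).
\end{align*}
Since $\log\frac{27}4<2$, this contradicts \eqref{eq:test} and \eqref{eq:spare}. \qed

\section{Self-similar measures of Pisot type}\label{sec:pisot}

This section is devoted to the proof of Theorem \ref{thm:pisot}. The system is now any system as in Definition \ref{def:pisot}, with the associated notations $\PP$, $\sigma$, $X_s=f_{\om|s}$ and $\phi=\lim X_s(0)$. We assume that
\begin{equation}\label{eq:hyp}
\tau_\nu(q)<q-1\quad\text{for some $q>1$ with }d(q-1)\le2,
\end{equation}
and we prove that $\dim\nu<1$. Constants depend only on the system and on $q$, and never on the large integer $k$ introduced below. Lebesgue measure is denoted by $|\cdot|$.

\medskip
\noindent{\it Proof ideas.}
\begin{itemize}
\item[$\bullet$] Hypothesis \eqref{eq:hyp} provides a set $V$ of mass about $P$ and of length much smaller than $P^{1+d/2}$. The orbit $\phi(\sigma^s\om)$ visits $V$ within a time $n$ of order $1/P$, up to a harmless factor.
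\item[$\bullet$] The Pisot condition confines $X_s^{-1}(0)$ to a uniformly discrete set. A visit to $V$ at time $s$ thus places $\phi(\om)$ in a set of density $O(|V|)$, which depends only on the ratio of $X_s$.
\item[$\bullet$] This ratio performs a random walk in $\Z^{d+1}$. During $n$ steps the walk stays in a tube of about $n^{1+d/2}$ sites, and specifying the tube costs a bounded amount of information. The union over the tube still has density $O(n^{1+d/2}|V|)$, which is very small. Repeating this gain over successive blocks of time lowers the dimension.
\end{itemize}

\subsection{A uniformly discrete set}

\begin{lemma}\label{lem:discrete}
There is a set $\cA\subset\R$, whose distinct points are at distance at least $c>0$ from one another, such that $\PP(X_s^{-1}(0)\in\cA)\ge\frac34$ for all $s\ge0$.
\end{lemma}

\begin{proof}
We have $X_s^{-1}(0)=-\sum_{j\le s}t_{\om_j}/(r_{\om_j}\cdots r_{\om_s})$. Reversing time, this has the same law as $-\sum_{j\le s}t_{\om_j}/(r_{\om_1}\cdots r_{\om_j})$.

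At the finitely many places where $\sum_ip_i\log|r_i|_v>0$, the corresponding infinite series converges absolutely almost surely, by the law of large numbers. At the places of the second kind in Definition \ref{def:pisot}, its partial sums are bounded by $\max_i|t_i|_v$. So there are numbers $B_v\ge1$, equal to $1$ for all but finitely many $v$, such that the set
\[
\cA=\{z\in K:\ |z|_v\le B_v\text{ at every place $v$ other than the given real one}\}
\]
contains $X_s^{-1}(0)$ with probability at least $\frac34$, for every $s$. The product formula, applied to the difference of two distinct points of $\cA$, bounds its real absolute value from below.
\end{proof}

\subsection{A small set with a large mass}

\begin{lemma}\label{lem:heavy}
There are $\eps>0$ and arbitrarily large integers $k$ for which some non-empty union $U$ of intervals of $\cD_k$, each of positive mass, satisfies $|U|\le2^{-\eps k}\nu(U)^{1+d/2}$.
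\end{lemma}

\begin{proof}
By \eqref{eq:hyp}, there is $\eps_1>0$ such that $\sum_{Q\in\cD_k}\nu(Q)^q\ge2^{\eps_1k}2^{-(q-1)k}$ for infinitely many $k$. The intervals of mass at most $2^{-k}$ contribute at most $2^{-(q-1)k}$. Sort the others into the $k$ classes $2^{-j}<\nu(Q)\le2^{1-j}$, $1\le j\le k$. One class, made of $N$ intervals say, satisfies $N2^{-jq}\ge ck^{-1}2^{\eps_1k}2^{-(q-1)k}$. For its union $U$,
\[
\frac{\nu(U)^q}{|U|^{q-1}}\ge N2^{-jq}2^{(q-1)k}\ge ck^{-1}2^{\eps_1k}.
\]
The lemma follows, because $\frac q{q-1}\ge1+\frac d2$ and $\nu(U)\le1$.
\end{proof}

Fix a compact interval $J$ with $|J|\ge1$ and $f_i(J)\subset J$ for all $i$, and put $\kappa=-\log_2\max_i|r_i|$. For $k$ and $U$ as in the lemma, define
\[
L=\big\lceil(k+\log_2|J|)/\kappa\big\rceil,\qquad\mathcal W=\{w:\ |w|=L,\ f_w(J)\cap U\ne\emptyset\},\qquad P=\sum_{w\in\mathcal W}p_w\ge\nu(U).
\]
Let $V$ be the union of the intervals composing $U$ and of their neighbours in $\cD_k$. Since $|f_w(J)|\le2^{-k}$, we have $f_w(J)\subset V$ for every $w\in\mathcal W$. Finally, set
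\[
M=\lceil1/P\rceil,\qquad n=3ML .
\]
Then $1\le MP\le2$. As $k\to\infty$, we have $n\to\infty$ and
\begin{equation}\label{eq:small}
n^{1+d/2}|V|\le3(6L)^{1+d/2}2^{-\eps k}\longrightarrow0 .
\end{equation}

\subsection{Coarse graining of the contraction ratios}
Identify the group generated by the $|r_i|$ with $\Z^{d+1}$. Then $|r_{\om|s}|=2^{-\psi(Z_s)}$, where $(Z_s)$ is a random walk on $\Z^{d+1}$ with bounded steps and $\psi$ is a linear form on $\R^{d+1}$. Each step increases $\psi(Z_s)$ by at least $\kappa$. Let $\bar z=\EE Z_1$. Taking integer parts coordinatewise, define
\[
Y_j=\Big\lfloor\frac{Z_{jn}-jn\bar z}{\sqrt n}\Big\rfloor\in\Z^{d+1},\qquad\widehat Z_j=jn\bar z+\sqrt n\,Y_j,\qquad N_j=\lfloor\psi(\widehat Z_j)\rfloor .
\]
We have $Y_0=0$, $N_0=0$, and
\begin{equation}\label{eq:coarse}
\|Z_{jn}-\widehat Z_j\|_\infty\le\sqrt n,\qquad|N_j-\psi(Z_{jn})|\le C\sqrt n,\qquad\EE\|Y_{j+1}-Y_j\|_1\le C .
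\end{equation}
Let $T_j$ be the set of points of $\Z^{d+1}$ within distance $C_1\sqrt n$ of the segment $\widehat Z_j+[0,n]\bar z$. By Chebyshev's inequality we can choose $C_1$ so that
\begin{equation}\label{eq:tube}
\PP(Z_s\in T_j)\ge\tfrac34\quad\text{for }jn\le s\le(j+1)n,\qquad\qquad\#T_j\le Cn^{1+d/2}.
\end{equation}

The \emph{trial times} of block $j$ are the $M$ integers $s=jn+iL$ with $M\le i<2M$. They satisfy $s\ge jn+\frac n3$ and $s+L\le(j+1)n-\frac n3$. Since $\kappa L\ge k$, it follows from \eqref{eq:coarse} that, when $k$ is large,
\begin{equation}\label{eq:scales}
N_j\le\psi(Z_s)\le N_{j+1}-k\quad\text{for every trial time $s$ of block $j$.}
\end{equation}
In particular $(N_j)$ is increasing. Also $N_m\le C_2nm$ for all $m$.

We say that block $j$ is \emph{successful} if, at one of its trial times $s$,
\begin{equation}\label{eq:success}
X_s^{-1}(0)\in\cA,\qquad Z_s\in T_j\qquad\text{and}\qquad\om_{s+1}\cdots\om_{s+L}\in\mathcal W .
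\end{equation}

\begin{lemma}\label{lem:success}
Every block is successful with probability at least $\frac1{24}$.
\end{lemma}

\begin{proof}
The first two conditions in \eqref{eq:success} depend only on $\om|s$. They hold together with probability at least $\frac12$, by Lemma \ref{lem:discrete} and \eqref{eq:tube}. The third is independent of them and has probability $P$. So the number $\xi$ of trial times satisfying \eqref{eq:success} has $\EE\xi\ge MP/2\ge\frac12$.

On the other hand, $\xi$ is at most the number of trial times satisfying the third condition, which is binomial with parameters $M$ and $P$. Thus $\EE\xi^2\le MP+(MP)^2\le6$, and $\PP(\xi>0)\ge(\EE\xi)^2/\EE\xi^2\ge\frac1{24}$.
\end{proof}

Let $E_j$ be the union of the sets $\pm2^{-\psi(z)}(V-\cA)$ over all $z\in T_j$ such that $N_j\le\psi(z)\le N_{j+1}-k$. This set depends only on $j$, $Y_j$ and $Y_{j+1}$.

\begin{lemma}\label{lem:porous}
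If block $j$ is successful, then $\phi(\om)\in E_j$. Moreover, in each interval of $\cD_{N_j}$, the proportion of subintervals from $\cD_{N_{j+1}}$ which meet $E_j$ is at most
\[
\delta:=C_3\,n^{1+d/2}|V| .
\]
\end{lemma}

\begin{proof}
If \eqref{eq:success} holds, then $\phi(\sigma^s\om)\in V$ and
\[
\phi(\om)=X_s(\phi(\sigma^s\om))=r_{\om|s}\big(\phi(\sigma^s\om)-X_s^{-1}(0)\big).
\]
With \eqref{eq:scales}, this proves the first assertion.

Let $Q\in\cD_{N_j}$, and let $\varrho=2^{-\psi(z)}$ for one of the points $z$ used in $E_j$. Then $\varrho\le|Q|$ and $\varrho2^{-k}\ge2^{-N_{j+1}}$. The set $V$ lies in a fixed bounded interval, and $\cA$ is uniformly discrete. Hence at most $C|Q|/\varrho$ of the sets $\pm\varrho(V-x)$, $x\in\cA$, meet $Q$. Each of them consists of $2^k|V|$ intervals of length $\varrho2^{-k}$, and so meets at most $3\varrho|V|2^{N_{j+1}}$ intervals of $\cD_{N_{j+1}}$. The proportion due to $z$ is therefore at most $C|V|$. We conclude by summing over $z$ and using \eqref{eq:tube}.
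\end{proof}

\subsection{Proof of Theorem \ref{thm:pisot}}
Let $m\ge1$. By Lemma \ref{lem:success}, with probability at least $\frac1{48}$, at least $\frac m{48}$ of the blocks $0,\ldots,m-1$ are successful. By \eqref{eq:coarse} and Markov's inequality, $\sum_{j<m}\|Y_{j+1}-Y_j\|_1\le Cm$ outside an event of probability $\frac1{96}$. Let $\Omega^m$ be the event on which both properties hold, so that $\PP(\Omega^m)\ge\frac1{96}$.

To $\om\in\Omega^m$ we attach a \emph{record}, consisting of $(Y_1,\ldots,Y_m)$ and of the set of successful blocks among the first $m$. There are at most $e^{C_4m}$ possible records, where $C_4$ does not depend on $k$. By \eqref{eq:small}, we can now fix $k$ so large that
\[
e^{C_4}\delta^{1/48}\le\tfrac14 .
\]
Then we put $\eta=\min(\frac12,\frac1{C_2n})$.

A record determines $N_0,\ldots,N_m$ and $E_0,\ldots,E_{m-1}$. Apply Lemma \ref{lem:porous} successively at the scales $N_0<\cdots<N_m$. It shows that the points $\phi(\om)$ with a given record are covered by at most $C\delta^{m/48}2^{N_m}$ intervals of length $2^{-N_m}$. Let $B_m$ be the union of these intervals $Q$ over all records. Then $\nu(B_m)\ge\frac1{96}$ and
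\[
\sum_Q|Q|^{1-\eta}\le Ce^{C_4m}\delta^{m/48}2^{\eta C_2nm}\le C2^{-m}.
\]
The set $\limsup_mB_m$ therefore has $\nu$-measure at least $\frac1{96}$ and Hausdorff dimension at most $1-\eta$. Since $\nu$ is exact dimensional, $\dim\nu\le1-\eta$. \qed

\section{Three exceptional parameters}\label{sec:three}

We return to the system \eqref{eq:ifs} and prove Theorem \ref{thm:main} $(iii)$. It is convenient to set
\[
\alpha=3^{1-\gamma}=\frac{p_0}{r_0}=\frac{p_3}{r_3},\qquad\beta=6^{1-\gamma}=\frac{p_1}{r_1}=\frac{p_2}{r_2}.
\]
By \eqref{eq:gamma}, these numbers are determined by
\begin{equation}\label{eq:ab}
\tfrac23\alpha+2\la\beta=1,\qquad\beta=\alpha^{\log6/\log3}.
\end{equation}

\subsection{A finite test for the $L^3$-spectrum}
We call \emph{triple} any $\mathbf u=(u,v,w)$ made of non-empty words, possibly of different lengths, with $f_u=f_v=f_w$. Its ratio is $r(\mathbf u)=r_u$, and its weight is
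\[
W(\mathbf u)=\frac{p_up_vp_w}{r(\mathbf u)^2}=r(\mathbf u)\,\frac{p_u}{r_u}\,\frac{p_v}{r_v}\,\frac{p_w}{r_w}.
\]
Both are multiplicative under concatenation. A triple is \emph{irreducible} if no proper non-empty prefixes of $u$, $v$ and $w$ form a triple. A prefix of a given word is determined by its ratio, so the triples of prefixes of $\mathbf u$ are totally ordered. Consequently, every triple factors in a unique way into irreducible ones.

\begin{lemma}\label{lem:triples}
If a finite family $\mathcal C$ of irreducible triples has total weight greater than $1$, then $\tau_\nu(3)<2$.
\end{lemma}

\begin{proof}
Choose $\eps>0$ such that $\sum_{\mathcal C}Wr^\eps=1$. Concatenate independent elements of $\mathcal C$, drawn with probabilities $Wr^\eps$, until the ratio is at most $2^{-k}$. By unique factorization, the set $\mathcal C_k$ of triples so obtained satisfies $\sum_{\mathcal C_k}Wr^\eps=1$. Their ratios lie in $[c2^{-k},2^{-k}]$, so
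\[
\sum_{(u,v,w)\in\mathcal C_k}p_up_vp_w\ge c\,2^{-(2-\eps)k}.
\]
If three sequences start with $u$, $v$ and $w$, their images under $\phi$ are within $C2^{-k}$ of each other. A sequence has a bounded number of prefixes with ratio in $[c2^{-k},2^{-k}]$. Hence three independent points of law $\nu$ are within $C2^{-k}$ of each other with probability at least $c\,2^{-(2-\eps)k}$. By the inequality $xyz\le\frac13(x^3+y^3+z^3)$, this probability is at most $C\sum_{Q\in\cD_k}\nu(Q)^3$. Thus $\tau_\nu(3)\le2-\eps$.
\end{proof}

\subsection{The parameter $\la=\frac13$}
Here $a=\frac12$ and $b=\frac16$. All ratios are reciprocals of integers and they generate $\langle2,3\rangle$, so $\nu$ is of Pisot type and of rank two. The table lists some words which define the same map, and the total weight of the irreducible triples formed with them.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{|c|c|c|c|}
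\hline
\text{map}&\text{words}&\text{weight of the irreducible triples}&\text{exceeds}\\
\hline
f_0\text{ and }f_3&0\text{ and }3&\frac23\alpha^3&0.341\\
\frac y2+\frac13&1&\frac12\beta^3&0.167\\
\frac y6+\frac23&2,\ 13&\frac16\beta^3\big[(\alpha+1)^3-\alpha^3\big]&0.296\\
\frac y{18}+\frac79&23,\ 133,\ 310&\frac1{18}\alpha^3\beta^3\big[(2\alpha+1)^3-(\alpha+1)^3-\alpha^3\big]&0.106\\
\frac y{36}+\frac{13}{18}&123,\ 1133,\ 1310,\ 210,\ 3011&\frac1{36}\alpha^3\beta^6\big[(3\alpha+2)^3-(2\alpha+1)^3-(\alpha+1)^3\big]&0.098\\
\hline
\end{array}
\]
The first two columns are checked by composing the maps. For the third column, the triples with all three words in a set $\mathcal S$ have total weight $r\,(\sum_{u\in\mathcal S}p_u/r_u)^3$, and we subtract the reducible ones.
\begin{itemize}
\item[$\bullet$] In the third row, only $(13,13,13)$ is reducible.
\item[$\bullet$] In the fourth row, $f_{31}\ne f_2$. A triple is reducible exactly when its words all lie in $\{23,133\}$, or all equal $310$.
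\item[$\bullet$] In the fifth row, $f_{12}\neq f_{21}$, and the proper prefixes of $3011$ have ratios shared by no prefix of the other words. A triple is reducible exactly when its words all lie in $\{123,1133,1310\}$, or all lie in $\{1310,210\}$, or all equal $3011$. The triple $(1310,1310,1310)$ is counted twice, and this compensates for $(3011,3011,3011)$, which has the same weight.
\end{itemize}
Equation \eqref{eq:ab} reads $\alpha+\beta=\frac32$. Since $0.8^{\log6/\log3}=0.6949\ldots$, we have $\alpha>0.8$ and $\beta>0.694$. The entries of the third column are polynomials with non-negative coefficients, and substituting these two values gives the last column. Its sum is $1.008$. By Lemma \ref{lem:triples}, $\tau_\nu(3)<2$. Theorem \ref{thm:pisot} with $d=1$ gives $\dim\nu<1$, and Theorem \ref{thm:criterion} shows that $\frac13\in\cX$.

\subsection{The parameter $\la=\frac5{24}$}
Here $a=\frac38$ and $b=\frac1{24}$, and the ratios generate $\langle3,8\rangle$. We have
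\[
\sum_ip_i\log|r_i|_2=(p_1+p_2)\log8>0,\qquad\sum_ip_i\log|r_i|_3=(1-2p_1)\log3>0,
\]
the latter because $p_1<a<\frac12$. So $\nu$ is again of Pisot type and of rank two. One checks that $f_2=f_{133}$. The irreducible triples formed with the words $0$, $3$, $1$, $2$ and $133$ have total weight
\[
\tfrac23\alpha^3+\tfrac38\beta^3+\tfrac1{24}\beta^3\big[(1+\alpha^2)^3-\alpha^6\big].
\]
Since $0.937^{\log6/\log3}=0.8993\ldots$ and $\frac23\cdot0.937+\frac5{12}\cdot0.8994<1$, equation \eqref{eq:ab} gives $\alpha>0.937$ and $\beta>0.899$. The total weight therefore exceeds $0.5484+0.2724+0.1800=1.0008$. As before, $\frac5{24}\in\cX$.

\subsection{The parameter $\la=\frac12$}
Here $a=\frac23$ and $b=\frac13$. The measure is not of Pisot type, but the entropy can be bounded directly. Indeed $f_2=f_3$, and $f_1$ commutes with $f_3$ because both fix the point $1$. Thus $X_n$ is determined by the positions of the digit $0$ in $\om|n$, together with the number of $1$'s in each maximal run of non-zero digits.

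A run of length $N$ allows $N+1$ values for this number. The expected number of runs is $np_0(1-p_0)+O(1)$, and their expected total length is $n(1-p_0)$. Jensen's inequality gives
\[
h\le-p_0\log p_0-(1-p_0)\log(1-p_0)+p_0(1-p_0)\log\Big(1+\frac1{p_0}\Big).
\]
By \eqref{eq:gamma}, $2p_0+6p_0^{\log6/\log3}=1$, whence $0.228<p_0<0.23$. So $h<0.5393+0.2983<0.84$. On the other hand $p_1=\frac23(1-2p_0)$, and
\[
\chi=\log3-p_1\log2>0.847 .
\]
By \eqref{eq:test}, $\frac12\in\cX$. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
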